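# Testing predictor contributions when the dimension is proportional to the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook (2004) found the null distribution of the marginal coordinate test in sufficient dimension reduction for a fixed number $p$ of predictors. We extend this theorem to $p$ proportional to $n$, with no sparsity, no model for the response and an unknown predictor law. Cook's own statistic can diverge under the null hypothesis once $p/\sqrt n\to\infty$. We replace its least squares residual matrix by a maximum-determinant correlation matrix and add a cubic correction. The resulting test has no tuning parameter, has a chi-squared limit and detects alternatives at distance $n^{-1/2}$. Apart from moment and nondegeneracy conditions, we need only that the squared Mahalanobis norm of the predictor stays below $(1-\delta)n$. The constant 1 in this condition is sharp.

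## 1. The problem and previous results

We observe $n$ i.i.d. copies of $(Y,X)$, where $X\in\mathbb R^p$ and $Y\in\{1,\dots,h\}$ is the sliced response. Let $Z=\operatorname{Var}(X)^{-1/2}(X-EX)$. After a linear change of coordinates, Cook's coordinate hypothesis is
$$H_0:\ Y\perp\!\!\!\perp U\mid X',\qquad X=(U,X'),\quad U\in\mathbb R^r .$$
His *linearity condition* is $E(Z\mid PZ)=PZ$, where $P$ projects onto the central subspace $\mathcal S_{Y|Z}$.

Let $J$ be the vector of slice indicators, $\pi=EJ$ and $\Pi=\operatorname{diag}(\pi)$. Put $V=(1,X')$ and $A=(U,J)$. Let $a=(a_U,a_J)$ be the population least squares residual of $A$ on $V$, and set
$$\Theta=E\,aa^T,\qquad \gamma=\operatorname{vec}\big(\Theta_{UU}^{-1/2}\Theta_{UJ}\Pi^{-1/2}\big).\tag{1}$$
In the notation of [1], $\alpha^TZ=\Theta_{UU}^{-1/2}a_U$ and $\gamma=\operatorname{vec}(\alpha^T\mu)$, where $\mu$ has columns $\sqrt{\pi_y}\,E(Z\mid Y=y)$. Under linearity, $H_0$ implies $\gamma=0$. The converse holds if Cook's coverage condition also holds.

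Cook's statistic is $T_n=n|\tilde\gamma|^2$, where $\tilde\gamma$ is (1) computed from the ordinary least squares residuals and the sample proportions. His Theorem 1 says that for fixed $p$, under linearity and $H_0$, $T_n$ converges in law to $\sum_i\omega_i\chi_i^2(1)$. The $\omega_i$ are the eigenvalues of
$$\Omega^C=\operatorname{Var}\big(\Pi^{-1/2}a_J\otimes\Theta_{UU}^{-1/2}a_U\big).$$

Neither $E(J\mid V)$ nor $E(U\mid V)$ need be linear under these hypotheses. Extending the theorem is therefore a problem about misspecified linear regression. Without sparsity, the best results I know are the following.

| Source | Result | Range of $p$ |
|---|---|---|
| Zhao and Xing [2] | Gaussian approximation for sliced inverse regression | below $n^{1/3}$ |
| Kuchibhotla, Rinaldo and Wasserman [3] | misspecified least squares | $o(n^{1/2})$, up to logarithms |
| Chang, Kuchibhotla and Rinaldo [4] | bias-corrected least squares | $o(n^{2/3})$, up to logarithms |
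| Liu, Mukherjee, Newey and Robins [5]; Liu, Li, Gu and Liu [6] | $U$-statistics of order $\log n$ | $O(n/\log^3n)$ |

Another high-order debiasing method appears in [7]. To my knowledge it also requires $p=o(n)$. Known results for $p\asymp n$ or larger use further structure: an approximately correct linear model [8], a known covariance matrix or Gaussian design [9], or sparsity [10].

**What is new.** We prove studentized $\sqrt n$-inference for $\Theta$, and hence a valid coordinate test, for $p\asymp n$ without any such structure. For log-concave predictors every ratio $p/n\to\kappa<1$ is covered.

We keep $r$, $h$ and the slices fixed, as Cook does. When $p$ grows we assume moments of all orders, whereas [3, 4] need finitely many. Our moment condition neither implies nor follows from the boundedness and $L^\infty$-stability conditions of [5, 6].

## 2. Results

### 2.1 Partial covariances

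Let $(V_i,A_i)\in\mathbb R^q\times\mathbb R^s$, $i\le n$, be i.i.d. The law may depend on $n$, the dimension $s$ is fixed, and $q\le n$. Put
$$v=(EVV^T)^{-1/2}V,\qquad a=A-E(Av^T)v,\qquad\Theta=E\,aa^T.$$
Thus $Evv^T=I$ and $Eav^T=0$. We assume, with constants independent of $n$:

* **(A1)** For every $k$, $\ \sup_{|u|=1}E|u^Tv|^k+E|a|^k\le c_k$.
* **(A2)** For some $\delta\in(0,1)$ and every $k$, $\ P(|v|^2>(1-\delta)n)=O(n^{-k})$.

Let $\mathbf V$ be the $n\times q$ design matrix. Let the columns of $N$ be an orthonormal basis of $\ker\mathbf V^T$. Define
$$\hat M=\arg\max\{\log\det(N^TM'N):\ M'\succeq0,\ M'\mathbf V=0,\ M'_{ii}=1\text{ for all }i\}.\tag{2}$$
This is a convex optimization problem. With $\hat a_i=\sum_j\hat M_{ij}A_j$, our estimator is
$$\hat\Theta=\frac1n\sum_{i,j}\hat M_{ij}A_iA_j^T+\frac1n\sum_{i\ne j}(\hat M_{ij})^3\,\hat a_i\hat a_j^T.\tag{3}$$

To estimate its variance, write $\circ$ for the entrywise product and put
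$$S_i=\sum_j\big((\hat M\circ\hat M)^{-1}\big)_{ij}\hat a_j\hat a_j^T,\qquad \hat C_i=\hat a_i\hat a_i^T-S_i .$$
For a symmetric $s\times s$ matrix $L$, let
$$\hat\sigma^2(L)=\frac1n\sum_i\Big[\big(\operatorname{tr}L(S_i-\hat\Theta)\big)^2-2\hat a_i^TL\hat C_iL\hat a_i\Big].\tag{4}$$

**Theorem A.** *Assume (A1) and (A2). With probability tending to one, (2) has a unique solution and $\hat M\circ\hat M$ is invertible. There are deterministic quadratic forms $\sigma_n^2$, given in (18), such that for every bounded sequence of symmetric matrices $L$:*

1. *The bounded Lipschitz distance between the law of $\sqrt n\operatorname{tr}L(\hat\Theta-\Theta)$ and $N(0,\sigma_n^2(L))$ tends to zero.*
2. *$\hat\sigma^2(L)-\sigma_n^2(L)=O_P(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.*
3. *$0\le\sigma_n^2(L)-\operatorname{Var}(a^TLa)\le C\|L\|^2\sqrt{q/n}$.*

For example, take $A=(U,Y)$ with $U$ and $Y$ real. Then $\beta=\Theta_{UY}/\Theta_{UU}$ is a coefficient of the best linear predictor of $Y$. If $\Theta_{UU}$ and $\operatorname{Var}(a_U(a_Y-\beta a_U))$ are bounded below, the delta method gives valid Wald intervals for $\beta$ of length $O_P(n^{-1/2})$.

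### 2.2 The coordinate test

Return to Section 1, with $p\le n$, and assume:

* **(M)** $\sup_{|u|=1}E|u^TZ|^k\le c_k$ for every $k$.
* **(L)** $P(|Z|^2>(1-\delta)n)=O(n^{-k})$ for some $\delta>0$ and every $k$.
* **(N)** The $\pi_y$ and the $r(h-1)$ largest eigenvalues of $\Omega^C$ are bounded away from zero.

Conditions (M) and (L) hold in each of the following cases.

* (M) holds and $p\le n^{1-c}$ for some $c>0$. This follows from Markov's inequality.
* $Ee^{u^TZ}\le e^{\nu|u|^2/2}$ for all $u$, and $\limsup \nu p/n<1$. Here $P(|Z|^2>\nu(p+2\sqrt{pt}+2t))\le e^{-t}$ by [11].
* $X$ is log-concave and $\limsup p/n<1$. Here (M) is Borell's lemma, and $P(|Z|>(1+t)\sqrt p)\le Ce^{-c\sqrt p\min(t,t^3)}$ by [12].

Let $\hat\gamma$ be (1) computed from $\hat\Theta$ and the sample proportions $\hat\pi$. For $w\in\mathbb R^{rh}$, let $L_w$ be the symmetric matrix such that
$$\operatorname{tr}(L_wS)=w^T\operatorname{vec}(\Theta_{UU}^{-1/2}S_{UJ}\Pi^{-1/2})\quad\text{for all symmetric }S.$$
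Let $\hat L_w$ be its plug-in estimate. Define symmetric matrices by $w^T\Omega_nw=\sigma_n^2(L_w)$ and $w^T\hat\Omega w=\hat\sigma^2(\hat L_w)$. With $+$ denoting the Moore–Penrose inverse, put
$$\hat T_n=n|\hat\gamma|^2,\qquad W_n=n\hat\gamma^T\hat\Omega^+\hat\gamma .$$

**Theorem B.** *Assume (M), (L) and (N).*

1. *Under linearity and $H_0$, $W_n\Rightarrow\chi^2_{r(h-1)}$, and*
$$\sup_t\Big|P(\hat T_n\le t)-P\Big(\sum_i\omega_{n,i}\chi_i^2(1)\le t\Big)\Big|\to0,$$
*where the $\omega_{n,i}$ are the eigenvalues of $\Omega_n$. The eigenvalues of $\hat\Omega$ estimate them consistently. Moreover $0\preceq\Omega_n-\Omega^C\preceq C\sqrt{p/n}\,I$, so the limit is Cook's whenever $p=o(n)$.*
2. *If $n\gamma^T\Omega_n^+\gamma\to\lambda<\infty$, then $W_n$ converges to $\chi^2_{r(h-1)}$ with noncentrality $\lambda$. If $\sqrt n|\gamma|\to\infty$, then $W_n\to\infty$ in probability.*
3. *(Conditional test.) Assume linearity and $H_0$. Suppose $\mu$ has fixed rank $d\ge1$ and its nonzero singular values are bounded below. Let $\hat\Psi$ consist of the top $d$ eigenvectors of $I-\sqrt{\hat\pi}\sqrt{\hat\pi}^T-\hat\Pi^{-1/2}\hat\Theta_{JJ}\hat\Pi^{-1/2}$, and let $R=\hat\Psi\otimes I_r$. Then*
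$$n\hat\gamma^TR(R^T\hat\Omega R)^{-1}R^T\hat\gamma\Rightarrow\chi^2_{rd}.$$

Parts 1 and 3 extend Cook's Theorems 1 and 2. For a fixed law with only four moments, $\hat T_n-T_n\to0$ in probability under linearity and $H_0$ (Section 4). So the new statistic also has Cook's limit in his original setting.

The next two results show that the statistic had to be changed and that (L) is sharp.

**Proposition C.** *Let $p/\sqrt n\to\infty$ and $p\le n/4$. There are laws satisfying (M), (L), (N), $H_0$ and Cook's linearity, coverage and constant covariance conditions, for which $\Omega^C$ is fixed but $T_n\to\infty$ in probability.*

**Proposition D.** *Fix $\delta>0$ and replace $1-\delta$ by $1+\delta$ in (L). Then no test distinguishes $H_0$ with linearity from $|\gamma|\ge c$, for a suitable constant $c>0$: the sum of the two worst-case error probabilities is at least $1-o(1)$. This can happen with $p/n$ tending to an arbitrarily small positive constant.*

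**Ideas taken from elsewhere.** The oracle weights in Section 3 are those used by Niu, Liao, Ling and Mahoney [13] to reduce inversion bias in random sampling. Inverting an entrywise square to estimate variances goes back to Hartley, Rao and Kiefer [14]; see also [8]. Correlation matrices with a prescribed null space are studied in [15]. We also use standard leave-one-out resolvent identities and the Stein–Tikhomirov method of characteristic functions.

## 3. Proof of Theorem A

We compare $\hat M$ with an oracle matrix $M$ whose weights use the unknown $EVV^T$. We then show that $n\operatorname{tr}L(\hat\Theta-\Theta)$ is, up to a small error, a sum of exactly centered leave-one-out terms. Since $\hat M\mathbf V=0$, we may replace $A_i$ by $a_i$ in (3) and (4).

### 3.1 Notation

For a family $y=(y_k)_{k\le n}$ of scalars, vectors or matrices of fixed size, let $|y|_2^2=\sum_k|y_k|^2$ and $|y|_\infty=\max_k|y_k|$. Matrices of size $n\times n$ act on the index $k$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

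We use three orders of magnitude, all uniform in any indices.

* $R\prec b$, or $R=O_\prec(b)$, means $\|R\|_{L^k}=O(n^\varepsilon b)$ for all $k$ and all $\varepsilon>0$.
* $R=O_2(b)$ means the same for $k=2$ only.
* $R=O_*(b)$ means $R=O_P(n^\varepsilon b)$ for all $\varepsilon>0$.

Each implies the next. The relation $\prec$ is preserved by products and by maxima over polynomially many indices. Every variable to which we apply $O_2$ is also $\prec n^C$. Hence an $O_2$ bound survives multiplication by a factor $\prec1$, as one sees by splitting according to whether the factor exceeds $n^\varepsilon$.

Two facts are used repeatedly. The first follows from (A1), and the second from Burkholder's inequality.

* **(F1)** If $w$ is independent of observation $j$ and $|w|\prec b$, then $v_j^Tw\prec b$.
* **(F2)** If for each $j$ we have $R-R^{(j)}\prec b$, where $R^{(j)}$ does not involve observation $j$, then $R-ER\prec\sqrt n\,b$.

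Let $x_i=v_i/\sqrt n$ be the rows of $\mathbf X$. Put $d_i=\max(1-|x_i|^2,\delta)$, $D=\operatorname{diag}(d_i)$ and $\tau=n^{-2}$. Define
$$G=(\tau I+\mathbf X^TD^{-1}\mathbf X)^{-1},\qquad M=(D+\mathbf X\mathbf X^T/\tau)^{-1}=D^{-1}-D^{-1}\mathbf XG\mathbf X^TD^{-1}.$$
Then $\|M\|\le1/\delta$ and $\|G\mathbf X^TD^{-1}\|^2\le\|G\|/\delta$.

A superscript $(I)$ means that the observations in $I$ are deleted. The remaining $x_i$ and $d_i$ are unchanged, and deleted coordinates are filled with zeros. Write $\partial_jR=R-R^{(j)}$. The Sherman–Morrison and Schur complement formulas give
$$M_{jj}^{-1}=d_j+x_j^TG^{(j)}x_j,\qquad \partial_jG=-M_{jj}G^{(j)}x_jx_j^TG^{(j)},\qquad Gx_j/d_j=M_{jj}G^{(j)}x_j,\tag{5}$$
$$M_{jk}=-M_{jj}\,x_j^TG^{(j)}x_k/d_k=-M_{jj}M_{kk}^{(j)}x_j^TG^{(jk)}x_k\quad(j\ne k),\tag{6}$$
$$\partial_jM_{kl}=M_{kj}M_{jl}/M_{jj}.\tag{7}$$

Let $H$ be the off-diagonal part of $M$, and put
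$$B=H\circ H,\quad K=H\circ H\circ H,\quad \xi_k=M_{kk}-1,$$
$$\zeta=Ha,\quad b=a+\zeta,\quad C_k=\sum_lB_{kl}a_la_l^T .$$
The row sums of $B$ are at most $\delta^{-2}$. In particular $\|B\|$ is bounded, as is $\|H\|$. All estimates for oracle quantities below hold, with the same proofs, after a bounded number of observations is deleted.

### 3.2 The oracle matrix

**Lemma 1.** *$\|G\|\prec1$, and $\mathbf X$ has rank $q$ with probability tending to one.*

*Proof.* Let $\mathbf X_1$ consist of the first $m=\lfloor(1-\delta/2)n\rfloor$ rows of $\mathbf X$, and $\mathbf X_2$ of the next $m'=\lfloor\delta n/4\rfloor$. We show that $\mathbf X_1^T\mathbf X_1$ has few small eigenvalues and that $\mathbf X_2$ controls the corresponding directions.

Fix $z>0$ and put $R=(zI+\mathbf X_1^T\mathbf X_1)^{-1}$ and $\bar R=ER$. For a fixed unit vector $u$, deleting row $j$ changes $u^TRu$ by at most $(u^TR^{(j)}x_j)^2\prec1/n$. So (F2) gives $x^T(R-\bar R)x\prec n^{-1/2}$ for $x=x_{m+1}=v/\sqrt n$.

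Now let $u$ be a top unit eigenvector of $\bar R$, with eigenvalue $\lambda\le1/z$. Let $R_+=(R^{-1}+xx^T)^{-1}$. By exchangeability and (A2),
$$\begin{aligned}1\ge1-zE\,u^TR_+u&=\frac{m+1}n\,E\frac{(u^Tv)(v^TRu)}{1+x^TRx}\\&=\frac{m+1}n\,E\frac{\lambda(u^Tv)^2}{1+x^T\bar Rx}+o(1)\ge\frac{(1-\delta/2)\lambda}{1+(1-\delta)\lambda}-o(1).\end{aligned}$$
Hence $\lambda\le3/\delta$ for large $n$.

Let $\mathcal E$ be the span of the eigenvectors of $\mathbf X_1^T\mathbf X_1$ with eigenvalue below $z$. Then $E\dim\mathcal E\le2z\operatorname{tr}\bar R\le6zn/\delta$. By interlacing, replacing one row changes $\dim\mathcal E$ by at most one. McDiarmid's inequality gives $\dim\mathcal E\le7zn/\delta$ outside an event of exponentially small probability.

We use Oliveira's theorem [16]. For $m'$ i.i.d. isotropic vectors in $\mathbb R^k$ whose unit marginals have fourth moments at most $c_4$, the least eigenvalue of the sample second moment matrix is at least $1-C\sqrt{c_4(k+2t)/m'}$, with probability at least $1-2e^{-t}$. Apply this on $\mathcal E$, conditionally on $\mathbf X_1$, with $z$ and $t/n$ small constants. Outside an event of exponentially small probability,
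$$|\mathbf X_2u|^2\ge\delta|u|^2/10\quad\text{for all }u\in\mathcal E .$$
For $u=u_0+u_1\in\mathcal E\oplus\mathcal E^\perp$ it follows that
$$\sqrt z\,|u_1|\le|\mathbf Xu|,\qquad\sqrt{\delta/10}\,|u_0|\le|\mathbf Xu|+\|\mathbf X_2\||u_1| .$$
Thus $\mathbf X$ has full rank and, since $d_i\le1$, $\|G\|\le C(1+\|\mathbf X_2\|^2)$. On the exceptional events, $\|G\|\le n^2$.

Finally, the matrix Chernoff inequality [17] gives
$$P\Big(\Big\|\sum_i x_ix_i^T1_{|x_i|\le1}\Big\|\ge t\Big)\le q(e/t)^t\quad\text{for }t\ge e.$$
With (A1) and (A2), this shows $\|\mathbf X_2\|\prec1$. ∎

**Lemma 2.** *Each of $\xi_j$, $M_{jj}^{-1}-1$ and $H_{jk}$ is $\prec n^{-1/2}$. Also $\zeta_j\prec1$ and $C_j\prec1$. Consequently $\|B\|_F\prec1$ and $\|K\|_F\prec n^{-1/2}$.*

*Proof.* By (6), (F1) and Lemma 1, $H_{jk}\prec n^{-1/2}$, and so $C_j\prec1$. By (6) again,
$$\zeta_j^T/M_{jj}=-v_j^T\Big(n^{-1/2}G^{(j)}\sum_{k\ne j}x_ka_k^T/d_k\Big).\tag{8}$$
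The matrix in parentheses is independent of observation $j$ and has norm $\prec1$. So $\zeta_j\prec1$.

Put $\bar G=EG^{(1)}$. By (5), (F1) and (F2), $x_1^T(G^{(1)}-\bar G)x_1\prec n^{-1/2}$. Let $\bar Gu=\lambda u$ with $|u|=1$. Take expectations in $u^TG^{-1}Gu=1$ and use (5):
$$1=\tau E\,u^TGu+E\big[M_{11}(u^Tv_1)(v_1^TG^{(1)}u)\big]=E\frac{\lambda(u^Tv_1)^2}{d_1+x_1^T\bar Gx_1}+O_\prec(n^{-1/2}).$$
When $|x_1|^2\le1-\delta$, the denominator equals $1+x_1^T(\bar G-I)x_1$. The complementary event contributes $O(n^{-k})$ for every $k$.

Let $\varrho=\|\bar G-I\|\prec1$ and choose $u$ with $\lambda=1\pm\varrho$. Up to $O(n^{-k})$, the last expectation is
$$\text{at least }\ \frac{1+\varrho}{1+(1-\delta)\varrho}\ge1+\frac{\delta\varrho}{1+\varrho}\quad\text{if }\lambda=1+\varrho,$$
$$\text{at most }\ \frac{1-\varrho}{1-(1-\delta)\varrho}\le1-\delta\varrho\quad\text{if }\lambda=1-\varrho .$$
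In both cases $\varrho\prec n^{-1/2}$. Now (5) gives $M_{11}^{-1}-1\prec n^{-1/2}$. Since $M_{11}\le1/\delta$, also $\xi_1\prec n^{-1/2}$. ∎

The row sums of $B$ can exceed 1, so $I+B$ need not be diagonally dominant. The next lemma shows that it is nevertheless invertible.

**Lemma 3.** *With probability tending to one, $I+B\succeq I/2$. Moreover $\|(I+B)^{-1}\|_{\infty\to\infty}=O_*(1)$.*

*Proof.* Put $y_l=Gx_l/d_l$. With $x,x'$ fresh independent copies of $x_1$, define
$$Q_{lm}=n^3E_{x,x'}\big[(y_l^Tx)^2(x^TGx')^2(x'^Ty_m)^2\big]\prec1 .$$
We have $Q_{lm}=n^3\operatorname{tr}(\Phi_lG\Phi_mG)$ with $\Phi_l=E_x[(y_l^Tx)^2xx^T]$. So $Q$ is a Gram matrix and $Q\succeq0$.

Fix $l\ne m$. Then $n(B^3)_{lm}=n^{-2}\sum_{i,j}R_{ij}$, where $R_{ij}=n^3B_{li}B_{ij}B_{jm}\prec1$. Suppose $I=\{l,m,i,j,i',j'\}$ has six elements. Repeated use of (5), together with (6), (F1) and Lemma 2, gives for distinct $k,k'\in I$
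$$H_{kk'}+x_k^TG^{(I)}x_{k'}\prec n^{-1},\qquad |y_k-G^{(I)}x_k|\prec n^{-1/2},\qquad x^T(G-G^{(I)})x'\prec n^{-1}.$$
Make these substitutions in $R_{ij}$, $R_{i'j'}$ and $Q_{lm}$. Each changes by $O_\prec(n^{-1/2})$. Given the observations outside $\{i,j,i',j'\}$, the first two are now independent, and the conditional mean of each is the third. Hence
$$E(R_{ij}-Q_{lm})(R_{i'j'}-Q_{lm})\prec n^{-1/2}.$$
Quadruples with a repeated index form a fraction $O(1/n)$, so $E(n(B^3)_{lm}-Q_{lm})^2\prec n^{-1/2}$. The diagonal entries of $B^3-Q/n$ are $\prec1/n$. Therefore $E\|B^3-Q/n\|_F^2\to0$, and $\lambda_{\min}(B)\ge-o_P(1)$.

For the last claim, use $(I+B)^{-1}=I-B(I+B)^{-1}$. The rows of $B$ have Euclidean norm $\prec n^{-1/2}$, and $|(I+B)^{-1}u|_2\le2\sqrt n|u|_\infty$. ∎

**Lemma 4.** *With probability tending to one, (2) has a unique solution, and there is $\eta\in\mathbb R^n$ with*
$$|\eta|_\infty=O_*(n^{-1/2}),\quad|\xi-(I+B)\eta|_\infty=O_*(n^{-1}),\quad\|\hat M-M+M\operatorname{diag}(\eta)M\|=O_*(n^{-1}).\tag{9}$$

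*Proof.* For a positive diagonal matrix $D'$, put
$$M_0(D')=N(N^TD'N)^{-1}N^T=D'^{-1}-D'^{-1}\mathbf X(\mathbf X^TD'^{-1}\mathbf X)^{-1}\mathbf X^TD'^{-1}.$$
If $M_0(D')$ has unit diagonal, it is the unique solution of (2). Indeed, $\operatorname{tr}(D'M')$ is constant on the feasible set, and $S\mapsto\log\det S-\operatorname{tr}(N^TD'NS)$ has the unique maximizer $(N^TD'N)^{-1}$.

We have $\|M-M_0(D)\|\le\tau\|G\|/\delta$, which is at most $1/n$ with probability tending to one. For $|\eta|_\infty\le\delta/2$, the resolvent expansion gives, in operator norm,
$$M_0(D+\operatorname{diag}\eta)=M-M\operatorname{diag}(\eta)M+O(|\eta|_\infty^2+n^{-1}).$$
The diagonal of this matrix is $\mathbf 1+\xi-(I+B)\eta+R(\eta)$, where $R$ is continuous and
$$|R(\eta)|_\infty\le C(|\eta|_\infty^2+|\xi|_\infty|\eta|_\infty+n^{-1}).$$
Consider the cube of radius $2\|(I+B)^{-1}\|_{\infty\to\infty}(|\xi|_\infty+n^{-1/2})$, which is $O_*(n^{-1/2})$. With probability tending to one, the map $\eta\mapsto(I+B)^{-1}(\xi+R(\eta))$ sends this cube into itself. A Brouwer fixed point gives a unit diagonal and (9). ∎

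From (9), $\|\hat M-M\|=O_*(n^{-1/2})$ and $\|\hat M-M\|_F=O_*(1)$. So the off-diagonal entries of $\hat M$ are uniformly $O_*(n^{-1/2})$, and
$$|\hat a-b|_2=O_*(1),\qquad\|\hat M\circ\hat M-(I+B)\|_F=O_*(n^{-1/2}).\tag{10}$$
In particular $\hat M\circ\hat M$ is invertible with probability tending to one. Likewise, the off-diagonal part of $\hat M\circ\hat M\circ\hat M$ is within $O_*(1/n)$ of $K$ in Frobenius norm. Therefore
$$\sum_{i\ne j}(\hat M_{ij})^3\hat a_i\hat a_j^T=\sum_{i,j}K_{ij}b_ib_j^T+O_*(1).\tag{11}$$

### 3.3 Integration by parts

Fix a coordinate of $\mathbb R^s$. Let $\alpha_k$ and $z_k$ be that coordinate of $a_k$ and $\zeta_k$. The next lemma needs no model for $E(a\mid v)$. It uses only $Eav^T=0$.

**Lemma 5.** *Let $\mathcal J$ be $\{1,\dots,n\}$ with at most one fixed index removed. For $I\subset\mathcal J$ with $|I|\le2$, let $\omega^{(I)}\in\mathbb R^n$ vanish on $I$ and not involve the observations in $I$. Write $\omega=\omega^{(\emptyset)}$. If $|\omega^{(I)}|_\infty\prec1$ and $|\omega^{(j)}-\omega^{(ij)}|_2\prec1$, then*
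$$\sum_kz_k\omega_k=\sum_{j\in\mathcal J}\sum_{k\ne j}\alpha_jH_{jk}\,\partial_j\omega_k+O_2(\sqrt n).$$

*Proof.* The left side is $\sum_j\alpha_j(H\omega)_j$, and a single term is $\prec\sqrt n$. So it suffices to bound $\sum_{j\in\mathcal J}\alpha_j(H\omega^{(j)})_j$.

Put $\beta^{(I)}=n^{-1/2}G^{(I)}\mathbf X^TD^{-1}\omega^{(I)}$, so that $|\beta^{(I)}|\prec1$. By (6), the $j$th term is $-M_{jj}g_j$, where $g_j=\alpha_jv_j^T\beta^{(j)}\prec1$. Replacing each $M_{jj}$ by 1 costs $O_\prec(\sqrt n)$ in total. By (5) and (F1),
$$\beta^{(j)}-\beta^{(ij)}=n^{-1/2}G^{(j)}\mathbf X^TD^{-1}(\omega^{(j)}-\omega^{(ij)})-M_{ii}^{(j)}G^{(ij)}x_i\,x_i^T\beta^{(ij)}$$
has norm $\prec n^{-1/2}$. So $g_j^i=\alpha_jv_j^T\beta^{(ij)}$ satisfies $g_j-g_j^i\prec n^{-1/2}$.

Both $g_j$ and $g_j^i$ integrate to zero over observation $j$, and $g_j^i$ does not involve observation $i$. Hence, for $i\ne j$,
$$Eg_ig_j=E(g_i-g_i^j)(g_j-g_j^i)\prec1/n .$$
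Thus $E(\sum_jg_j)^2\prec n$. ∎

Let $P(a,\zeta,C)$ be a polynomial of bounded degree with bounded deterministic coefficients. Write $P_k=P(a_k,\zeta_k,C_k)$, let $\nabla$ be the gradient in $\zeta$, and put
$$e_k(P)=z_kP_k-\sum_jB_{kj}\alpha_ja_j^T\nabla P_k .$$
The vector $\sum_jB_{kj}\alpha_ja_j$ is a column of $C_k$.

**Lemma 6.**

1. $\sum_ke_k(P)=O_2(\sqrt n)$.
2. $|Be(P)|_2=O_2(1)$.
3. $\sum_k\xi_ke_k(P)=\sum_{j,k}K_{jk}\alpha_jP_k+O_2(1)$.
4. $\sum_{k,l}K_{kl}z_kb_l=O_2(1)$.

*Proof.* Call an array indexed by $j\ne k$ *negligible* if its Frobenius norm is $\prec1$, and write $\simeq$ for equality up to such an array. Since $\|H\|_F\le C\sqrt n$, a negligible part of $\partial_j\omega_k$ contributes $O_\prec(\sqrt n)$ in Lemma 5.

For distinct $j,k,l$, (7) and Lemma 2 give
$$\partial_j\xi_k=B_{kj}+O_\prec(n^{-3/2}),\qquad \partial_j\zeta_k=H_{kj}b_j+O_\prec(n^{-1}),$$
$$\partial_jB_{kl}=2H_{kl}H_{kj}H_{jl}+O_\prec(n^{-2}),\qquad\partial_jK_{kl}=3B_{kl}H_{kj}H_{jl}+O_\prec(n^{-5/2}).$$
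So each entry of $\partial_jC_k$ has the form $2H_{kj}(H\operatorname{diag}(y)H)_{kj}+O_\prec(1/n)$ with $|y|_\infty\prec1$. This is $\prec n^{-1/2}$. It is also negligible, because $\|H\operatorname{diag}(y)H\|_F\prec\sqrt n$. Taylor's formula now gives
$$\partial_jP_k\prec n^{-1/2},\qquad\partial_jP_k\simeq H_{kj}b_j^T\nabla P_k .$$
In each application of Lemma 5 below, its hypotheses follow from the same formulas for the sample with one observation deleted.

We first prove parts 1–3 with $e_k$ replaced by
$$e_k'=z_kP_k-\sum_jB_{kj}\alpha_jb_j^T\nabla P_k.$$
For part 1, apply Lemma 5 with $\omega_k=P_k$. For part 3, apply it with $\omega_k=\sqrt n\,\xi_kP_k$, for which
$$\partial_j\omega_k\simeq\sqrt n\,\xi_kH_{kj}b_j^T\nabla P_k+\sqrt n\,B_{kj}P_k .$$
For part 2, fix $l$, remove it from $\mathcal J$, and take $\omega_k=nB_{lk}P_k$. Then
$$\partial_j\omega_k\simeq nB_{lk}H_{kj}b_j^T\nabla P_k+2nH_{lj}H_{jk}H_{kl}P_k .$$
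The term $j=l$ of $e'_k$ contributes only $O_\prec(1/n)$ to $(Be')_l$. So Lemma 5 gives
$$(Be')_l=2\big(H\operatorname{diag}(\alpha)B\operatorname{diag}(P)H\big)_{ll}+O_2(n^{-1/2}).$$
The matrix on the right has Frobenius norm $\prec1$, because $\|B\|_F\prec1$. Summing squares over $l$ proves part 2 for $e'$.

When $P$ is a coordinate of $a$, the gradient vanishes, and part 2 for $e'$ says that
$$w_k:=\sum_jB_{kj}a_j\zeta_j^T\quad\text{satisfies}\quad|w|_2=O_2(1).\tag{12}$$
Hence $|e-e'|_2=O_2(1)$ for every $P$. Since $\|B\|\le C$ and $|\xi|_2\prec1$, parts 1–3 follow for $e$.

For part 4, let $y_l$ be a coordinate of $b_l$ and take $\omega=\sqrt n\,Ky$. Then
$$\partial_j\omega_k=3\sqrt n\,H_{kj}(B\operatorname{diag}(y)H)_{kj}+\sqrt n\,(KH)_{kj}y_j+O_\prec(1/n).$$
This is negligible because $\|B\|_F\prec1$ and $\sqrt n\|K\|_F\prec1$. Lemma 5 finishes the proof. ∎

Part 1 is the Gaussian integration by parts recursion. Let $\bar P(a,C)$ be the mean of $P(a,\zeta,C)$ for $\zeta\sim N(0,C)$. Induction on the degree in $\zeta$ gives
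$$\frac1n\sum_kP(a_k,\zeta_k,C_k)=\frac1n\sum_k\bar P(a_k,C_k)+O_2(n^{-1/2}).\tag{13}$$

### 3.4 Cancellation of the bias

Put $\theta=\operatorname{tr}L\Theta$ and
$$\rho_k=a_k+\zeta_k/M_{kk},\qquad f_k=a_k^TL\rho_k-\theta,\qquad F=\sum_kf_k .$$
By (8) and $Eav^T=0$, the term $f_k$ integrates to exactly zero over observation $k$. We claim that
$$n\operatorname{tr}L(\hat\Theta-\Theta)=F+O_*(1).\tag{14}$$

Let $u_k=a_k^TLb_k$ and $t_k=\zeta_k^TLb_k-\operatorname{tr}LC_k$. We have $(Ma)_k=M_{kk}\rho_k$, and both this vector and $\rho_k$ equal $b_k+O_\prec(n^{-1/2})$. So (9) gives
$$\sum_{i,j}\hat M_{ij}a_i^TLa_j=n\theta+F+\xi^Tu-\sum_k\eta_kb_k^TLb_k+O_*(1).$$
By (9), $\xi^Tu=\eta^T(u+Bu)+O_*(1)$. By (12), $(Bu)_k=\operatorname{tr}LC_k+\operatorname{tr}Lw_k$ with $|w|_2=O_2(1)$. Since $|\eta|_2=O_*(1)$,
$$\sum_{i,j}\hat M_{ij}a_i^TLa_j=n\theta+F-\eta^Tt+O_*(1).\tag{15}$$

The vector $t$ is the sum, over the $s$ coordinates, of $e(P)$ with $P$ the corresponding coordinate of $L(a+\zeta)$. Use (9), then parts 2 and 3 of Lemma 6, then part 4:
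$$\begin{aligned}\eta^Tt&=\xi^Tt-\eta^TBt+O_*(1)\\&=\sum_{j,k}K_{jk}a_j^TLb_k+O_*(1)=\sum_{j,k}K_{jk}b_j^TLb_k+O_*(1).\end{aligned}$$
By (11), the cubic term in (3) cancels $-\eta^Tt$ in (15). This proves (14).

### 3.5 The central limit theorem

Applying (7) to $\rho_k=(Ma)_k/M_{kk}$ gives the exact identity
$$\partial_j\rho_k=(H_{kj}/M_{kk})\,\rho_j^{(k)}\qquad(j\ne k).$$
Using it a second time, with $j$ and $k$ exchanged, we get
$$\partial_j\rho_k=(H_{kj}/M_{kk})\rho_j-B_{kj}b_k+O_\prec(n^{-3/2}).$$
Put $y_k=(M_{kk}^{-1}-1)a_k$, so that $|y|_2\prec1$. Then
$$\partial_jF=f_j+(\zeta+Hy)_j^TL\rho_j-(Bu)_j+O_\prec(n^{-1/2}).$$
Thus $\partial_jF\prec1$. By (12), the vector $(\partial_jF-f_j-t_j)_j$ has Euclidean norm $O_2(1)$. It follows that
$$\Gamma:=\frac1n\sum_jf_j\,\partial_jF=\frac1n\sum_j(u_j-\theta)(u_j-\theta+t_j)+O_2(n^{-1/2}).$$
With $c=a^TLa-\theta$, the summand is the polynomial
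$$(c+a^TL\zeta)\,(c+2a^TL\zeta+\zeta^TL\zeta-\operatorname{tr}LC).$$
Its Gaussian mean is $c^2+2a^TLCLa$. So (13) gives $\Gamma=\Gamma_0+O_2(n^{-1/2})$, where
$$\Gamma_0=\frac1n\sum_k(a_k^TLa_k-\theta)^2+\frac2n\sum_{k,l}B_{kl}(a_k^TLa_l)^2.\tag{16}$$

If $y_k$ and $y_k'$ are fixed monomials in $a_k$, the formula for $\partial_jB_{kl}$ gives
$$\partial_j\sum_{k,l}B_{kl}y_ky_l'=2\big(H\operatorname{diag}(y)H\operatorname{diag}(y')H\big)_{jj}+O_\prec(1)\prec1 .$$
Hence $\partial_j\Gamma_0\prec1/n$, and (F2) gives
$$\Gamma_0-\sigma_n^2(L)\prec n^{-1/2},\tag{17}$$
where
$$\sigma_n^2(L):=E\Gamma_0=\operatorname{Var}(a^TLa)+\frac2nE\sum_{k,l}B_{kl}(a_k^TLa_l)^2.\tag{18}$$

Let $R_k\le\delta^{-2}$ be the row sums of $B$. The matrix $D^{-1}-M$ has rank at most $q$ and norm at most $1/\delta$, so $\sum_kR_k\le q/\delta^2$. The second term of (18) is at most $2\|L\|^2n^{-1}E\sum_kR_k|a_k|^4$. By Cauchy–Schwarz this is at most $C\|L\|^2\sqrt{q/n}$. This proves part 3 of Theorem A and shows that $\sigma_n^2(L)$ is bounded.

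Let $\psi(x)=Ee^{ixF/\sqrt n}$. Since $E[f_je^{ixF^{(j)}/\sqrt n}]=0$, Taylor's formula gives, uniformly for bounded $x$,
$$\begin{aligned}\psi'(x)&=\frac i{\sqrt n}\sum_jE\Big[f_j\big(e^{ixF/\sqrt n}-e^{ixF^{(j)}/\sqrt n}\big)\Big]\\&=-xE\big[\Gamma e^{ixF/\sqrt n}\big]+o(1)=-x\sigma_n^2(L)\psi(x)+o(1).\end{aligned}$$
So $\psi(x)=e^{-x^2\sigma_n^2(L)/2}+o(1)$. Together with (14), this proves part 1.

### 3.6 The variance estimator

Write $b_kb_k^T=((I+B)(aa^T))_k+\Delta_k$, where
$$\Delta_k=a_k\zeta_k^T+\zeta_ka_k^T+\zeta_k\zeta_k^T-C_k .$$
Each entry of $\Delta$ is a sum of terms $e(P)$, so $|B\Delta|_2=O_2(1)$ by Lemma 6. Also $(I+B)^{-1}\Delta=\Delta-(I+B)^{-1}B\Delta$. By (10) and Lemma 3,
$$|S-(bb^T-C)|_2=O_*(1),\qquad|\hat C-C|_2=O_*(1).$$
Part 1 gives $\hat\Theta-\Theta=O_P(n^{-1/2})$. Therefore
$$\hat\sigma^2(L)=\frac1n\sum_k\Big[(b_k^TLb_k-\operatorname{tr}LC_k-\theta)^2-2b_k^TLC_kLb_k\Big]+O_*(n^{-1/2}).$$
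The Gaussian mean of the summand is
$$c^2+4a^TLCLa+2\operatorname{tr}(LCLC)-2a^TLCLa-2\operatorname{tr}(LCLC)=c^2+2a^TLCLa .$$
Now (13), (16) and (17) prove part 2. ∎

## 4. Proof of Theorem B

The statistics and eigenvalues in the theorem are invariant under invertible linear transformations of $U$. So we may take $\Theta_{UU}=I$. Then $a_U$ and the nonconstant coordinates of $v$ are, up to a rotation of $v$, orthonormal linear forms in $Z$. Also $a_J$ is a bounded vector minus linear forms in $Z$ of bounded variance, and $|v|^2\le1+|Z|^2$. Thus (M) and (L) imply (A1) and (A2).

It suffices to argue along subsequences on which $\pi$, $\Theta$ and the forms $\sigma_n^2$ converge. Theorem A and the Cramér–Wold device give $\hat\Omega-\Omega_n\to0$ in probability, and
$$\sqrt n(\hat\gamma-\gamma)=\sqrt n\operatorname{vec}\big((\hat\Theta_{UJ}-\Theta_{UJ})\Pi^{-1/2}\big)+O_P(|\gamma|)+o_P(1).$$
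The first term on the right converges to $N(0,\lim\Omega_n)$.

The coordinates of $J$ sum to 1, which is a coordinate of $V$. So $\gamma$ and the range of $\Omega_n$ are orthogonal to $\sqrt\pi\otimes\mathbb R^r$. Likewise $\hat\gamma$ and the range of $\hat\Omega$ are orthogonal to $\sqrt{\hat\pi}\otimes\mathbb R^r$.

Part 3 of Theorem A gives $0\preceq\Omega_n-\Omega^C\preceq C\sqrt{p/n}\,I$. By (N), $\Omega_n$ has rank $r(h-1)$, and with probability tending to one so does $\hat\Omega$. Hence $\hat\Omega^+-\Omega_n^+\to0$ in probability. Parts 1 and 2 follow, since linearity and $H_0$ give $\gamma=0$.

For part 3, $\gamma=0$ means that $a_J$ is also the residual of $J$ on $(1,X)$. Hence
$$I-\sqrt\pi\sqrt\pi^T-\Pi^{-1/2}\Theta_{JJ}\Pi^{-1/2}=\mu^T\mu .$$
By the eigenvalue gap, $\hat\Psi\hat\Psi^T$ consistently estimates the projection onto the row space of $\mu$. That space is orthogonal to $\sqrt\pi$, because $\mu\sqrt\pi=EZ=0$. So the limiting covariance is nonsingular on it, and Slutsky's theorem gives part 3. ∎

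**Cook's fixed-$p$ setting.** Take a fixed law with finite fourth moments. The largest sample leverage $\ell$ is then $o_P(n^{-1/2})$. The ordinary residual matrix $Q=M_0(I)$ satisfies $\|Q\circ Q-I\|_{\infty\to\infty}\le3\ell$. The fixed point argument of Lemma 4, started at $D=I$, gives $\|\hat M-Q\|=O(\ell)$. The off-diagonal entries of $\hat M$ are then $O(\ell)$, so the matrix of their cubes has norm $O(\ell)$. Thus $\hat\gamma-\tilde\gamma=o_P(n^{-1/2})$, and $\hat T_n-T_n\to0$ in probability when $\gamma=0$.

## 5. Proofs of the sharpness results

**Proof of Proposition C.** Put $m=p-2$. Let $U,S\sim N(0,1)$ and $g\sim N(0,I_m)$ be independent. Let the two slices be determined by the sign of $S$, and put
$$e=1_{S>0}-\tfrac12-S/\sqrt{2\pi}.$$
Set $R^2=2-1/120$ if $Ue>0$, and $R^2=1/120$ otherwise. Take $X=(U,S,Rg)$.

By the symmetry of $U$, $R$ is independent of $S$ and $ER^2=1$. The vector $X$ is standardized and has a positive density, and the central subspace is the $S$-axis. Given $S$, the vector $(U,Rg)$ has mean zero and identity covariance. So $H_0$ and Cook's three conditions hold. Conditions (M), (L) and (N) hold too, and $\Omega^C$ does not depend on $n$. The variable $e$ is the population residual of $1_{S>0}$.

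We use one elementary fact. If $(s_i,t_i)$ are independent pairs with bounded fourth moments, and $P$ is deterministic with $\|P\|\le1$, then $\operatorname{Var}(s^TPt)=O(n)$. To see this, center $s$ and $t$ and expand.

Let $P$ project onto the column space of the matrix with rows $R_ig_i$, and put $Q_0=I-P$. Let $\ell_+$ and $\ell_-$ be the sums of $P_{ii}$ over the observations with large and small $R_i$, respectively. Then $\ell_++\ell_-=m$. With $c_0=E|Ue|$, we have $E(Ue\mid R)=\pm c_0$ and $E(e\mid R)=0$. Conditioning on all $(R_i,g_i)$ gives
$$U^TQ_0e=-c_0(\ell_+-\ell_-)+O_P(\sqrt n).$$

The least singular value of a standard Gaussian $k\times m$ matrix is at least $\sqrt k-\sqrt m-O_P(1)$. Applied to the roughly $n/2$ rows with large $R_i$, this gives $\sum_iR_i^2g_ig_i^T\succeq(n/30)I$ with probability tending to one. Hence
$$\ell_-\le\frac1{120}\cdot\frac{30}n\cdot nm=\frac m4$$
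with probability tending to one, and $U^TQ_0e\le-c_0m/2+O_P(\sqrt n)$.

It remains to regress out the $n\times2$ matrix $\mathbf S$ with rows $(1,S_i)$. The elementary fact gives
$$\mathbf S^TQ_0e=O_P(\sqrt n),\qquad\mathbf S^TQ_0\mathbf S=(n-m)I_2+O_P(\sqrt n).$$
For the entry $\mathbf 1^TQ_0\mathbf 1$ we used that the law is invariant under sign changes of the $g_i$. Regressing out $\mathbf S$ therefore changes $U^TQ_0e$ by
$$U^TQ_0\mathbf S(\mathbf S^TQ_0\mathbf S)^{-1}\mathbf S^TQ_0e=O_P(\sqrt n).$$
The sample residual variance of $U$ is at most $1+o_P(1)$. So $T_n\ge cm^2/n$ with probability tending to one, and $m^2/n\to\infty$. ∎

**Proof of Proposition D.** Fix $\kappa\in(0,1]$ and let $m=\lceil(1+\delta/2)\kappa n\rceil$. Take independent variables $I\sim\text{Bernoulli}(\kappa)$, $g\sim N(0,I_m)$ and $e\sim N(0,1)$, and an independent uniform sign $Y$. For $t\in\{0,1\}$ and $\beta\in\mathbb R^m$, put
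$$X=(U,Ig),\qquad U=e+tIY+I\beta^Tg .$$
Up to a rotation,
$$Z=\big((e+tIY)/\sqrt{1+t\kappa},\ Ig/\sqrt\kappa\big).$$
So (M), (N) and the weakened form of (L) hold uniformly in $\beta$. For $t=0$, $Y$ is independent of $X$, so linearity and $H_0$ hold. For $t=1$, $|\gamma|$ is a positive constant.

Give $\beta$ the prior $N(0,\sigma^2I_m)$. With probability tending to one, at most $m$ observations have $I_i=1$, and their vectors $g_i$ are linearly independent. On this event, condition on all $(I_i,g_i,Y_i)$. The two mixture laws of $(U_i)$ are Gaussian with a common covariance. Their means differ only on the coordinates with $I_i=1$, and on those coordinates the least eigenvalue of the covariance tends to infinity as $\sigma\to\infty$.

So, for $\sigma=\sigma_n$ large enough, the total variation distance between the two mixtures is $o(1)$. The error probabilities of any test then sum to at least $1-o(1)$. Finally, $p/n\to(1+\delta/2)\kappa$, which can be made arbitrarily small. ∎
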